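\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\opp}{\mathrm{opp}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\XM}{{}_M\mathcal{X}_M}
\newcommand{\Yper}{\mathcal{Y}^{\mathrm{per}}}
\newcommand{\Ydeg}{\mathcal{Y}^{\mathrm{deg}}}
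\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\title{\bf Quantum doubles of $\al$-induced systems\\
from one monodromy identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of B\"ockenhauer, Evans and
Kawahigashi on Longo-Rehren subfactors of $\al$-induced systems.
One identity shows that an intertwiner between induced morphisms of
opposite chirality respects their half-braidings exactly when it absorbs
a monodromy operator. The intertwiner formulae for the full and the
chiral systems both follow from it by Frobenius reciprocity. The braiding
may be degenerate, and no locality is assumed. For a non-degenerate
braiding, the Cauchy-Schwarz inequality then determines the quantum
doubles. The generating property of $\al$-induction and the formula for
the chiral global indices, which were ingredients of the original proof,
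are obtained as consequences.
\end{abstract}

\section{Introduction}

Drinfeld's quantum double appears in subfactor theory through Ocneanu's
asymptotic inclusion, and through the inclusion $M\otimes M^\opp\subset R$
which Longo and Rehren \cite{LR} attach to a finite system $\Delta$ of
endomorphisms of a type III factor $M$. Izumi \cite{I} described the
resulting system $\D(\Delta)$ of $R$-$R$ morphisms by half-braidings, and
M\"uger \cite{Mu} related it to the Drinfeld center. To determine
$\D(\Delta)$ one therefore needs enough half-braidings, together with the
intertwiners between them.

A rich source of half-braidings is $\al$-induction for a braided subfactor
$N\subset M$ \cite{LR,X,BE3,BEK1}. B\"ockenhauer, Evans and Kawahigashi
used it to construct endomorphisms of $R$, called $\eta$-extensions, when
$\Delta$ is a full or a chiral induced system. Their main results
\cite[Thms.\ 3.9 and 4.6]{BEK3} give the dimensions of the intertwiner
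spaces between products of these extensions, for an arbitrary braiding.
For a non-degenerate braiding they deduced that the quantum doubles are
direct products \cite[Cors.\ 3.10 and 4.8]{BEK3}. The longest step of their
argument compares two extensions of the same chirality. It uses bases of
intertwiners taken from \cite{BE4}, left inverses, and Rehren's
characterization of degenerate sectors by the monodromy matrix \cite{R1}.
The corollaries need in addition the generating property
\cite[Thm.\ 5.10]{BEK1} and the global index formula
\cite[Thm.\ 4.2]{BEK2}. Kawahigashi \cite{K} later built on the same
lemmas to compute relative Drinfeld commutants.

Parts of this picture have since received categorical proofs. In the
non-degenerate case, the double of the full system is obtained by
combining Schauenburg's Morita invariance of the center \cite{S} with
M\"uger's factorization theorem \cite[Thm.\ 7.10]{Mu}; see \cite{Bi}. For
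a commutative Q-system the double of the chiral system is given by
\cite[Cor.\ 3.30]{DMNO}. Shimizu and Yadav \cite{SY} have recently treated
commutative algebras in degenerate, possibly non-semisimple categories by
means of centralizer theorems.

Here we prove the two theorems and the two corollaries of \cite{BEK3} in
their original generality, using none of the results just listed. The
point is that extensions of the same chirality never have to be compared.
Frobenius reciprocity moves all positive factors to one side and all
negative factors to the other. For an intertwiner $x$ between morphisms
of opposite chirality, compatibility with the half-braidings is
\emph{equivalent} to equations $xm=x$ and $m'x=x$, where $m,m'$ are
monodromy operators (Lemma \ref{key}). By irreducibility, either all
intertwiners satisfy these equations or only zero does. This gives both
theorems. In the non-degenerate case they yield lower bounds for the
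chiral global indices, and Cauchy-Schwarz forces these bounds to be
equalities.

Several ingredients are borrowed. The half-braidings are those of
\cite{BEK3}, and Lemma \ref{izumi} is Izumi's. One direction of Lemma
\ref{key}(i) is contained in the proofs of
\cite[Lemmas 3.6 and 4.3]{BEK3}, and a related computation for
commutative algebras appears in \cite[Sect.\ 2.2]{SY}. Exhausting a
quantum double by counting global indices is also the method of
\cite{BEK3}, and the two facts in Lemma \ref{count} are known. Our
contribution is to use the monodromy equations as a complete criterion,
which makes the same-chirality analysis unnecessary, and to close the
count without any input from modular invariance. Everything we need beyond
standard sector calculus and the constructions of $\al$-induction and
$\eta$-extension is proved below.

Section \ref{prelim} fixes the setting. Section \ref{full} contains the
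monodromy identity and the formula for full induced systems, and Section
\ref{chiral} the formula for chiral systems. The quantum doubles in the
non-degenerate case are determined in Section \ref{nondeg}.

\section{Preliminaries}\label{prelim}

\subsection{Braided subfactors and $\al$-induction}

All morphisms are unital $*$-homomorphisms between type III factors with
finite statistical dimension $d_\rho$. We put
$\lan\rho,\si\ran=\dim\Hom(\rho,\si)$ and
$N_{\la,\mu}^\nu=\lan\nu,\la\mu\ran$, and use Frobenius reciprocity mostly
in the form
\begin{equation}\label{frob}
\lan\rho\si,\rho'\si'\ran=\lan\bar\rho'\rho,\si'\bar\si\ran .
\end{equation}
A \emph{system} $\cS$ is a finite set of inequivalent irreducible
endomorphisms which contains $\id$ and is closed, up to equivalence, under
conjugation and decomposition of products. The finite direct sums of its
members form a $C^*$-tensor category $\Sigma(\cS)$. Its global index is
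$[[\cS]]=\sum_{\rho\in\cS}d_\rho^2$.

\begin{assumption}
We fix a type III subfactor with inclusion map $\iota:N\to M$, a braided
system $\X\subset\End(N)$, and a subsystem $\Y\subset\X$ such that
$\theta=\bar\iota\iota$ lies in $\Sigma(\Y)$.
\end{assumption}

The braiding operators $\eps^+(\la,\mu)$ and
$\eps^-(\la,\mu)=\eps^+(\mu,\la)^*$ are unitaries in
$\Hom(\la\mu,\mu\la)\subset N$. They are natural in $\la,\mu\in\Sigma(\X)$
and satisfy
\begin{equation}\label{hex}
\begin{split}
\eps^\pm(\la,\mu\nu)&=\mu(\eps^\pm(\la,\nu))\,\eps^\pm(\la,\mu),\\
\eps^\pm(\la\mu,\nu)&=\eps^\pm(\la,\nu)\,\la(\eps^\pm(\mu,\nu)).
\end{split}
\end{equation}
The monodromy operator is $m(\la,\nu)=\eps^+(\nu,\la)\eps^+(\la,\nu)\in N$.
The relative permutant of $\Y$ and the degenerate part of $\Y$ are the
subsystems
\[
\Yper=\{\la\in\X: m(\la,\nu)=1\text{ for all }\nu\in\Y\},
\qquad \Ydeg=\Y\cap\Yper .
\]
The braiding on $\Y$ is \emph{non-degenerate} if $\Ydeg=\{\id\}$.

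There is an isometry $v\in\Hom(\id_M,\iota\bar\iota)$ such that each
element of $M$ has a unique expression $nv$ with $n\in N$. In particular
$vn=\theta(n)v$. For $\la\in\Sigma(\X)$, the induced endomorphisms
$\al^\pm_\la$ of $M$ are determined by
\[
\al^\pm_\la|_N=\la,\qquad \al^\pm_\la(v)=\eps^\pm(\la,\theta)^*v .
\]
They satisfy $\al^\pm_{\la\mu}=\al^\pm_\la\al^\pm_\mu$ and
$\Hom(\la,\mu)\subset\Hom(\al^\pm_\la,\al^\pm_\mu)$; see
\cite[Sect.\ 3]{BEK1}. Since $\theta\in\Sigma(\Y)$, we have
$\al^+_\la=\al^-_\la$ for $\la\in\Yper$. We write
$Z_{\la,\mu}=\lan\al^+_\la,\al^-_\mu\ran$, with the label $0$ standing for
$\id$.

\begin{lemma}\label{basic}
Let $\la,\mu,\nu\in\Sigma(\X)$ and $x\in\Hom(\iota\la,\iota\mu)$. Then
\begin{equation}\label{nat}
\eps^\pm(\nu,\mu)\,\al^\pm_\nu(x)=x\,\eps^\pm(\nu,\la).
\end{equation}
If $\mu$ is irreducible and $x\neq0$, then $u=1$ is the only $u\in N$ with
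$ux=x$.
\end{lemma}

\begin{proof}
Write $x=nv$. By uniqueness of this expression,
$n\in\Hom(\theta\la,\mu)$. Naturality and (\ref{hex}) give
\[
\eps^\pm(\nu,\mu)\nu(n)\eps^\pm(\nu,\theta)^*v
=n\,\eps^\pm(\nu,\theta\la)\eps^\pm(\nu,\theta)^*v
=n\,\theta(\eps^\pm(\nu,\la))v=x\,\eps^\pm(\nu,\la).
\]
For the second claim, $ux=x$ implies $un=n$, and
$nn^*\in\Hom(\mu,\mu)$ is a non-zero scalar.
\end{proof}

Let $\XM$ be the system of irreducible subsectors of the
$\iota\la\bar\iota$, $\la\in\X$. The subsectors of the $\al^\pm_\la$ form
the chiral systems $\X^\pm$, those of the $\al^+_\la\al^-_\mu$ form the
full induced system $\X^\al\subset\XM$, and $\X^0=\X^+\cap\X^-$ is the
ambichiral system. Allowing only $\la,\mu\in\Y$ gives $\Y^\pm$ and
$\Y^\al$. In \cite{BEK3} these are written ${}_M\X_M^\pm$,
${}_M\Y_M^\al$, and so on.

\subsection{Half-braidings and Longo-Rehren subfactors}

Let $\Delta\subset\XM$ be a subsystem.

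\begin{definition}
A \emph{half-braiding} for $\si\in\Sigma(\XM)$ over $\Delta$ is a family
of unitaries $\E(\beta)\in\Hom(\si\beta,\beta\si)$,
$\beta\in\Sigma(\Delta)$, such that
\begin{equation}\label{half}
t\,\E(\beta)=\E(\beta')\si(t)\quad\text{for }t\in\Hom(\beta,\beta'),
\qquad \E(\beta\beta')=\beta(\E(\beta'))\E(\beta).
\end{equation}
Given pairs $(\si,\E)$ and $(\si',\E')$, we say that $x\in\Hom(\si,\si')$
\emph{passes} $\beta$ if
\[
\E'(\beta)\,x=\beta(x)\,\E(\beta).
\]
It is a \emph{morphism of pairs} if it passes every
$\beta\in\Sigma(\Delta)$.
\end{definition}

This is Izumi's notion, extended from $\Delta$ to direct sums. By
(\ref{half}), the class of $\beta$ passed by $x$ is closed under products,
direct sums and subobjects, so it suffices to test $x$ on generators. The
pairs form a $C^*$-tensor category $\cH(\Delta)$, in which $\si\si'$
carries the half-braiding $\E(\beta)\si(\E'(\beta))$. If
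$Q\in\Hom(\tau,\si)$ is an isometry and $QQ^*$ is a morphism of the pair
$(\si,\E)$, then $\beta(Q)^*\E(\beta)Q$ is the unique half-braiding for
$\tau$ which makes $Q$ a morphism of pairs.

The Longo-Rehren inclusion $\kappa:M\otimes M^\opp\to R$ of $\Delta$ has
$[\bar\kappa\kappa]=\bigoplus_{\beta\in\Delta}[\beta\otimes\beta^\opp]$
\cite[Prop.\ 4.10]{LR}. Accordingly each element of $R$ is uniquely a sum
$\sum_{\beta\in\Delta}a_\beta V_\beta$ with $a_\beta\in M\otimes M^\opp$,
where $V_\id=1$ and $V_\beta a=(\beta\otimes\beta^\opp)(a)V_\beta$ for
$a\in M\otimes M^\opp$. The \emph{quantum double} $\D(\Delta)$ is the
system of irreducible subsectors of the
$\kappa(\beta\otimes\beta'^{\,\opp})\bar\kappa$ with
$\beta,\beta'\in\Delta$. The \emph{$\eta$-extension} of a pair $(\si,\E)$
is the endomorphism $\eta=\eta(\si,\E)$ of $R$ given by
\begin{equation}\label{eta}
\eta\kappa=\kappa(\si\otimes\id),\qquad
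\eta(V_\beta)=(\E(\beta)^*\otimes1)V_\beta ;
\end{equation}
see \cite[Def.\ 4.4]{I} and \cite[Sect.\ 3]{K}. This is the extension of
\cite[Def.\ 2.3]{BEK3}, where our $V_\beta$ is a multiple of
$W_\beta^*V$. We recall the proof of Izumi's description of its
intertwiners \cite[Thm.\ 4.6]{I}.

\begin{lemma}\label{izumi}
The maps $(\si,\E)\mapsto\eta(\si,\E)$ and $x\mapsto x\otimes1$ form a
fully faithful tensor $*$-functor on $\cH(\Delta)$ which preserves
statistical dimensions. If $\si\in\Sigma(\Delta)$, then
$\eta(\si,\E)\in\Sigma(\D(\Delta))$.
\end{lemma}

\begin{proof}
Multiplicativity and $d_\eta=d_\si$ are read off from (\ref{eta}). If
$\sum a_\beta V_\beta$ intertwines $\eta(\si,\E)$ and $\eta(\si',\E')$ on
$M\otimes M^\opp$, then
$a_\beta\in\Hom(\beta\si\otimes\beta^\opp,\si'\otimes\id)$. So $a_\beta=0$
for $\beta\ne\id$, and $a_\id=x\otimes1$ with $x\in\Hom(\si,\si')$. The
intertwining relation on $V_\beta$ reads
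$x\E(\beta)^*=\E'(\beta)^*\beta(x)$, which says that $x$ passes $\beta$.
Finally, $\eta$ is a subsector of
$\eta\kappa\bar\kappa=\kappa(\si\otimes\id)\bar\kappa$.
\end{proof}

Note that any tensor $*$-functor preserves direct sums and conjugates,
because both are defined by equations between intertwiners.

\section{Extensions for full induced systems}\label{full}

We begin with the half-braidings. Let $\cG$ be the semigroup of those
$g\in\End(M)$ which restrict to an endomorphism $g|_N\in\Sigma(\X)$ of
$N$. It contains all $\al^\pm_\nu$ and all $\iota\nu\bar\iota$. Thus every
$\beta\in\Sigma(\XM)$ is a subobject of some $g\in\cG$. Conversely
$\cG\subset\Sigma(\XM)$, as $g$ is a subobject of
$g\iota\bar\iota=\iota(g|_N)\bar\iota$.

\begin{lemma}\label{lift}
For $\la\in\Sigma(\X)$ there is a unique half-braiding $\E^\pm_\la$ for
$\al^\pm_\la$ over $\XM$ with
\[
\E^\pm_\la(g)=\eps^\pm(\la,g|_N),\qquad g\in\cG .
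\]
The map $\la\mapsto(\al^\pm_\la,\E^\pm_\la)$ is a tensor $*$-functor.
\end{lemma}

\begin{proof}
Fix the sign, and put $\si=\al_\la$ and $e(g)=\eps(\la,g|_N)$. On $\cG$
the two relations (\ref{half}) hold for $e$, by (\ref{nat}) and
(\ref{hex}) respectively. To see that $e(g)\in\Hom(\si g,g\si)$, it is
enough to test on $v$. Let $\nu=g|_N$. Applying (\ref{nat}) to
$g(v)\in\Hom(\iota\nu,\iota\nu\theta)$ and using (\ref{hex}), we get
\[
e(g)\,\si g(v)=\nu(\eps(\la,\theta))^*g(v)\,e(g)=g\si(v)\,e(g).
\]

It remains to pass to subobjects. For an isometry $T\in\Hom(\beta,g)$,
$g\in\cG$, we are forced to put
\begin{equation}\label{formula}
\E_\la(\beta)=T^*e(g)\,\si(T)\in\Hom(\si\beta,\beta\si).
\end{equation}
This is unitary because $TT^*e(g)=e(g)\si(TT^*)$. Let
$T'\in\Hom(\beta',g')$ be another such isometry and
$t\in\Hom(\beta,\beta')$. Naturality of $e$ for $T'tT^*$ gives the first
relation in (\ref{half}), and with $t=1$ it gives independence of $g$ and
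$T$. The second relation follows on using the isometry
$g(T')T\in\Hom(\beta\beta',gg')$ in (\ref{formula}).

Functoriality need only be tested on $\cG$. There it is the naturality of
$\eps$ in its first variable and the second line of (\ref{hex}).
\end{proof}

For $g=\al^+_\nu\al^-_{\nu'}$, Eq.\ (\ref{formula}) is the definition used
in \cite[Eq.\ (10)]{BEK3}. The next lemma is the heart of the paper.

\begin{lemma}\label{key}
Let $\la,\mu,\nu\in\Sigma(\X)$.
\begin{enumerate}
\item[\rm(i)] An intertwiner $x\in\Hom(\al^+_\la,\al^-_\mu)$ passes
$\al^+_\nu$ if and only if $x\,m(\la,\nu)=x$. It passes $\al^-_\nu$ if and
only if $m(\mu,\nu)\,x=x$.
\item[\rm(ii)] Every $x\in\Hom(\al^-_\la,\al^-_\mu)$ passes $\al^+_\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a,b,c$ be signs. By definition,
$x\in\Hom(\al^a_\la,\al^b_\mu)\subset\Hom(\iota\la,\iota\mu)$ passes
$\al^c_\nu$ when $\eps^b(\mu,\nu)\,x=\al^c_\nu(x)\,\eps^a(\la,\nu)$.
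Multiply from the left by the unitary $\eps^c(\nu,\mu)$. By (\ref{nat})
the condition becomes
\begin{equation}\label{mono}
\eps^c(\nu,\mu)\,\eps^b(\mu,\nu)\;x=x\;\eps^c(\nu,\la)\,\eps^a(\la,\nu).
\end{equation}
Each product of two braiding operators here equals $1$ for opposite signs,
$m$ for two plus signs, and $m^*$ for two minus signs.
\end{proof}

Now take $\Delta=\Y^\al$. Restrict the half-braidings to $\Delta$ and
abbreviate $\eta^\pm_\la=\eta(\al^\pm_\la,\E^\pm_\la)$.

\begin{corollary}\label{mixed}
For $\la,\mu\in\X$, the space $\Hom(\eta^+_\la,\eta^-_\mu)$ equals
$\Hom(\al^+_\la,\al^-_\mu)\otimes1$ if $\la,\mu\in\Yper$, and is zero
otherwise.
\end{corollary}

\begin{proof}
The $\al^\pm_\nu$ with $\nu\in\Y$ generate $\Delta$. By Lemmas \ref{izumi}
and \ref{key}, the space consists of the $x\otimes1$ with
$x\in\Hom(\al^+_\la,\al^-_\mu)$ and $x\,m(\la,\nu)=x=m(\mu,\nu)\,x$ for
all $\nu\in\Y$. For $x\neq0$, Lemma \ref{basic} applied to $x^*$ and to
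$x$ shows that this means $m(\la,\nu)=1=m(\mu,\nu)$ for all $\nu\in\Y$.
\end{proof}

The first main theorem now follows.

\begin{theorem}\label{thmfull}
Let $\Delta=\Y^\al$. For all $\la,\la',\mu,\mu'\in\X$,
\begin{align*}
\lan\eta^+_\la\eta^-_\mu,\eta^+_{\la'}\eta^-_{\mu'}\ran
&=\sum_{\nu,\xi\in\Yper}
N_{\bar\la',\la}^\nu\,N_{\mu',\bar\mu}^\xi\,Z_{\nu,\xi}\\
&=\sum_{\nu,\xi\in\Yper}\ \sum_{\rho\in\Ydeg}
N_{\bar\la',\la}^\nu\,N_{\mu',\bar\mu}^\xi\,N_{\nu,\bar\xi}^\rho\,
Z_{\rho,0}.
\end{align*}
\end{theorem}

\begin{proof}
As $\la\mapsto\eta^\pm_\la$ is a tensor $*$-functor, (\ref{frob}) turns
the left-hand side into
$\lan\eta^+_{\bar\la'\la},\eta^-_{\mu'\bar\mu}\ran$. Decomposing both
products and applying Corollary \ref{mixed} gives the first line. For
$\nu,\xi\in\Yper$ we have $\al^-_\xi=\al^+_\xi$, and hence
\[
Z_{\nu,\xi}=\lan\al^+_{\nu\bar\xi},\id\ran
=\sum_{\rho\in\Yper}N_{\nu,\bar\xi}^\rho\,Z_{\rho,0}.
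\]
Since $Z_{\rho,0}\le\lan\iota\rho,\iota\ran=\lan\rho,\theta\ran$, only
$\rho\in\Y\cap\Yper=\Ydeg$ contribute.
\end{proof}

\begin{remark}
This is \cite[Thm.\ 3.9]{BEK3}, except that the last fusion coefficient is
printed there as $N_{\nu,\xi}^\rho$. The missing bar is a misprint, which
has no effect when the members of $\Yper$ are self-conjugate. To see that
the bar is needed, take $M=N$, $\Y=\{\id\}$, and let $\X$ have
$\mathbb Z_3$ fusion rules with generator $\gamma$. Then
$\eta^\pm_\la=\la\otimes\id$. For $\la=\mu'=\gamma$ and $\la'=\mu=\id$ the
left-hand side is $1$, whereas $N_{\gamma,\gamma}^0=0$.

The special case $\mu=\mu'=\id$ of the theorem is the same-chirality
dimension formula of \cite[Lemma 3.5]{BEK3}, on which the original proof
was built.
\end{remark}

\section{Extensions for chiral systems}\label{chiral}

In this section $\Delta=\Y^+$, which is generated by the $\al^+_\nu$ with
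$\nu\in\Y$, and $\eta^+_\la$ denotes the extension for this system. The
case $\Delta=\Y^-$ follows by exchanging $\eps^+$ and $\eps^-$.

For $\tau\in\Sigma(\X^-)$ choose $\mu\in\Sigma(\X)$ and an isometry
$Q\in\Hom(\tau,\al^-_\mu)$. By Lemma \ref{key}(ii), $QQ^*$ is a morphism
of pairs. So $\tau$ inherits the half-braiding
\[
\E^-_\tau(\beta)=\beta(Q)^*\,\E^-_\mu(\beta)\,Q,\qquad
\beta\in\Sigma(\Delta).
\]
Inserting (\ref{formula}), one recognizes the adjoint of the relative
braiding of \cite{BE3}, which is the half-braiding used in
\cite[Sect.\ 4]{BEK3}. We write $\eta^-_\tau=\eta(\tau,\E^-_\tau)$.

\begin{lemma}\label{chirallemma}
The pair $(\tau,\E^-_\tau)$ does not depend on $\mu$ and $Q$, and
$\tau\mapsto(\tau,\E^-_\tau)$ is a tensor $*$-functor on $\Sigma(\X^-)$.
For $\la\in\X$, the space $\Hom(\eta^+_\la,\eta^-_\tau)$ equals
$\Hom(\al^+_\la,\tau)\otimes1$ if $\la\in\Yper$, and is zero otherwise.
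\end{lemma}

\begin{proof}
Let $Q'\in\Hom(\tau',\al^-_{\mu'})$ be a second isometry and
$t\in\Hom(\tau,\tau')$. Then $Q'tQ^*$ is a morphism of pairs by Lemma
\ref{key}(ii), and hence so is $t$. Taking $t=1$ shows independence of the
choices. The isometry $Q\tau(Q')$ is a morphism from the product pair
$(\tau,\E^-_\tau)(\tau',\E^-_{\tau'})$ to
$(\al^-_{\mu\mu'},\E^-_{\mu\mu'})$, so this product is
$(\tau\tau',\E^-_{\tau\tau'})$.

Finally, $x\in\Hom(\al^+_\la,\tau)$ is a morphism of pairs if and only if
$Qx$ is one. By Lemma \ref{key}(i) this means $Qx\,m(\la,\nu)=Qx$ for all
$\nu\in\Y$. By Lemma \ref{basic}, applied to $(Qx)^*$, that holds exactly
when $x=0$ or $\la\in\Yper$.
\end{proof}

With the branching coefficients $b^+_{\tau,\la}=\lan\tau,\al^+_\la\ran$ we
obtain the second main theorem.

\begin{theorem}\label{thmchiral}
Let $\Delta=\Y^+$. For all $\la,\mu\in\X$ and $\tau,\tau'\in\X^-$,
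\[
\lan\eta^+_\la\eta^-_\tau,\eta^+_\mu\eta^-_{\tau'}\ran
=\sum_{\tau''\in\X^0}\ \sum_{\rho\in\Yper}
N_{\tau',\bar\tau}^{\tau''}\,N_{\bar\mu,\la}^\rho\,b^+_{\tau'',\rho}.
\]
\end{theorem}

\begin{proof}
By (\ref{frob}) the left-hand side is
$\lan\eta^+_{\bar\mu\la},\eta^-_{\tau'\bar\tau}\ran$. Decompose both
products and apply Lemma \ref{chirallemma}. A morphism $\tau''\in\X^-$
with $b^+_{\tau'',\rho}\neq0$ belongs to $\X^0$.
\end{proof}

Taking $\Y=\X$, we see that the operators $\E^-_\tau(\tau')$ form a
braiding on $\X^0$. So for ambichiral $\tau,\tau'$ the order of the lower
indices of both fusion coefficients is irrelevant, and Theorem
\ref{thmchiral} is then \cite[Thm.\ 4.6]{BEK3}.

\begin{example}
Consider $SU(2)_{10}\subset SO(5)_1$, with $\Y$ the even part of
$\X=\{\la_0,\dots,\la_{10}\}$, as in \cite[Example 5.1]{BEK3}. Here
$\Yper=\{\la_0,\la_{10}\}$, the system $\X^0=\{\tau_0,\tau_1,\tau_2\}$ has
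Ising fusion rules, and $[\al^+_{\la_{10}}]=[\tau_2]$. Theorem
\ref{thmchiral} gives
\[
\lan\eta^+_{\la_j}\eta^-_{\tau_k},\eta^+_{\la_{j'}}\eta^-_{\tau_{k'}}\ran
=\delta_{j,j'}\delta_{k,k'}+\delta_{j+j',10}\,\delta_{k+k',2}.
\]
This exhibits the identification $(j,k)\sim(10-j,2-k)$ and the splitting
of the fixed point $(5,1)$ in the double of the E$_6$ subfactor.
\end{example}

\section{Quantum doubles for non-degenerate braidings}\label{nondeg}

We need two standard facts on global indices. The second is an analogue of
the product formula for two subgroups of a finite group; compare
\cite[Sect.\ 3]{DGNO} and \cite[Sect.\ 3]{G}.

\begin{lemma}\label{count}
\begin{enumerate}
\item[\rm(i)] We have $[[\XM]]=[[\X]]$ and $[[\D(\Delta)]]=[[\Delta]]^2$.
\item[\rm(ii)] We have $[[\X^+]]\,[[\X^-]]\le[[\X^0]]\,[[\X^\al]]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a system $\cS$ put $r_\cS=\sum_{\rho\in\cS}d_\rho[\rho]$, and extend
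$\lan\cdot,\cdot\ran$ to an inner product on real linear combinations of
sectors. Then $r_\cS$ is self-conjugate of dimension $[[\cS]]$, and
$\lan r_\cS,\si\ran=d_\si$ for $\si\in\Sigma(\cS)$. Frobenius reciprocity
gives $\si r_\cS=d_\si r_\cS$, whence $r_\cS^2=[[\cS]]r_\cS$.

(i) For $\beta\in\XM$ we have $\bar\iota\beta\iota\in\Sigma(\X)$, so
$\lan\iota r_\X\bar\iota,\beta\ran
=\lan r_\X,\bar\iota\beta\iota\ran=d_\iota^2d_\beta$. Thus
$\iota r_\X\bar\iota=d_\iota^2\,r_{\XM}$, and we take dimensions. The same
argument applies to $\kappa$ and the system $\Delta\times\Delta^\opp$.

(ii) Write $r_\bullet$ and $w_\bullet$ for $r_{\X^\bullet}$ and
$[[\X^\bullet]]$. We have $\lan r_+r_-,r_\al\ran=w_+w_-$ and
$\lan r_\al,r_\al\ran=w_\al$, and by (\ref{frob})
\[
\lan r_+r_-,r_+r_-\ran=\lan r_+^2,r_-^2\ran
=w_+w_-\lan r_+,r_-\ran=w_+w_-w_0 .
\]
The Cauchy-Schwarz inequality gives $(w_+w_-)^2\le w_+w_-w_0w_\al$.
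\end{proof}

\begin{theorem}\label{doubles}
Suppose that the braiding on $\X$ is non-degenerate. Then $\X^\al=\XM$ and
$[[\X^\pm]]^2=[[\X]]\,[[\X^0]]$, and there are equivalences of
$C^*$-tensor categories
\[
\Sigma(\D(\XM))\simeq\Sigma(\X\times\X^\opp),\qquad
\Sigma(\D(\X^\pm))\simeq\Sigma(\X\times(\X^0)^\opp).
\]
\end{theorem}

\begin{proof}
Take $\Y=\X$, so that $\Yper=\{\id\}$. The right-hand sides in Theorems
\ref{thmfull} and \ref{thmchiral} reduce to
$\delta_{\la,\la'}\delta_{\mu,\mu'}$ and
$\delta_{\la,\mu}\delta_{\tau,\tau'}$. By Lemma \ref{izumi}, the families
\begin{equation}\label{families}
\{\eta^+_\la\eta^-_\mu\}_{\la,\mu\in\X}\quad(\Delta=\X^\al),\qquad
\{\eta^+_\la\eta^-_\tau\}_{\la\in\X,\,\tau\in\X^0}\quad(\Delta=\X^+)
\end{equation}
therefore represent distinct members of $\D(\Delta)$, of dimensions
$d_\la d_\mu$ and $d_\la d_\tau$. Put $w=[[\X]]$. The second family gives
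$ww_0\le[[\D(\X^+)]]=w_+^2$, and reversing the braiding gives
$ww_0\le w_-^2$. With Lemma \ref{count} we obtain
\[
ww_0\le w_+w_-\le w_0w_\al\le w_0[[\XM]]=w_0w .
\]
So equality holds everywhere. Hence $\X^\al=\XM$, $w_\al^2=w^2$ and
$w_\pm^2=ww_0$. The last two equations say that each family in
(\ref{families}) exhausts its quantum double.

It remains to assemble the functors. The pairs $(\si,\E)$ with
$\si\in\Sigma(\Delta)$ form the Drinfeld center of $\Sigma(\Delta)$, which
is braided by the unitaries $\E(\si')$. The product of two tensor functors
into a braided category is a tensor functor on the product category, with
structure maps given by braiding the two middle factors \cite{JS}. Lemmas
\ref{izumi}, \ref{lift} and \ref{chirallemma} thus make
\[
(\la,\mu)\mapsto\eta^+_\la\eta^-_\mu,\qquad
(\la,\tau)\mapsto\eta^+_\la\eta^-_\tau
\]
unitary tensor functors on $\Sigma(\X\times\X)$ and
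$\Sigma(\X\times\X^0)$. They are bijective on irreducible sectors, so they
are equivalences onto $\Sigma(\D(\XM))$ and $\Sigma(\D(\X^+))$.

For any system $\cS$, the map $\rho^\opp\mapsto\bar\rho$ gives a linear
unitary equivalence $\Sigma(\cS^\opp)\to\Sigma(\cS)$ which reverses
products. When $\cS$ is braided, as $\X$ and $\X^0$ are, the braiding
restores the order and makes it a tensor equivalence. So the second
factors may be replaced by their opposites. Reversing the braiding on $\X$
gives the case $\Delta=\X^-$.
\end{proof}

The two equivalences are \cite[Cors.\ 3.10 and 4.8]{BEK3}. The first two
assertions of Theorem \ref{doubles} are the statements which were imported
there from \cite{BEK1,BEK2}.

\begin{thebibliography}{DMNO}
\footnotesize

\bibitem[Bi]{Bi} M. Bischoff,
\emph{A remark on CFT realization of quantum doubles of subfactors: case
index $<4$}, Lett. Math. Phys. {\bf 106} (2016); arXiv:1506.02606.

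\bibitem[BE1]{BE3} J. B\"ockenhauer and D. E. Evans,
\emph{Modular invariants, graphs and $\al$-induction for nets of
subfactors III}, Commun. Math. Phys. {\bf 205} (1999), 183--228.

\bibitem[BE2]{BE4} J. B\"ockenhauer and D. E. Evans,
\emph{Modular invariants from subfactors: Type I coupling matrices and
intermediate subfactors}, Commun. Math. Phys. {\bf 213} (2000), 267--289.

\bibitem[BEK1]{BEK1} J. B\"ockenhauer, D. E. Evans and Y. Kawahigashi,
\emph{On $\al$-induction, chiral generators and modular invariants for
subfactors}, Commun. Math. Phys. {\bf 208} (1999), 429--487.

\bibitem[BEK2]{BEK2} J. B\"ockenhauer, D. E. Evans and Y. Kawahigashi,
\emph{Chiral structure of modular invariants for subfactors},
Commun. Math. Phys. {\bf 210} (2000), 733--784.

\bibitem[BEK3]{BEK3} J. B\"ockenhauer, D. E. Evans and Y. Kawahigashi,
\emph{Longo-Rehren subfactors arising from $\al$-induction},
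Publ. RIMS {\bf 37} (2001), 1--35. Statements are quoted from
arXiv:math/0002154.

\bibitem[DMNO]{DMNO} A. Davydov, M. M\"uger, D. Nikshych and V. Ostrik,
\emph{The Witt group of non-degenerate braided fusion categories},
J. reine angew. Math. {\bf 677} (2013), 135--177.

\bibitem[DGNO]{DGNO} V. Drinfeld, S. Gelaki, D. Nikshych and V. Ostrik,
\emph{On braided fusion categories I}, Selecta Math. {\bf 16} (2010),
1--119.

\bibitem[G]{G} S. Gelaki,
\emph{Exact factorizations and extensions of fusion categories},
J. Algebra {\bf 480} (2017); arXiv:1603.01568.

\bibitem[I]{I} M. Izumi,
\emph{The structure of sectors associated with Longo-Rehren inclusions I.
General theory}, Commun. Math. Phys. {\bf 213} (2000), 127--179.

\bibitem[JS]{JS} A. Joyal and R. Street,
\emph{Braided tensor categories}, Adv. Math. {\bf 102} (1993), 20--78.

\bibitem[K]{K} Y. Kawahigashi,
\emph{The relative Drinfeld commutant of a fusion category and
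$\al$-induction}, Int. Math. Res. Not. (2019); arXiv:1706.06816.

\bibitem[LR]{LR} R. Longo and K.-H. Rehren,
\emph{Nets of subfactors}, Rev. Math. Phys. {\bf 7} (1995), 567--597.

\bibitem[M]{Mu} M. M\"uger,
\emph{From subfactors to categories and topology II. The quantum double of
tensor categories and subfactors}, J. Pure Appl. Algebra {\bf 180} (2003),
159--219.

\bibitem[R]{R1} K.-H. Rehren,
\emph{Braid group statistics and their superselection rules}, in: The
algebraic theory of superselection sectors, World Scientific, 1990,
333--355.

\bibitem[S]{S} P. Schauenburg,
\emph{The monoidal center construction and bimodules},
J. Pure Appl. Algebra {\bf 158} (2001), 325--346.

\bibitem[SY]{SY} K. Shimizu and H. Yadav,
\emph{Transparent subalgebras and local module categories},
arXiv:2608.19153.

\bibitem[X]{X} F. Xu,
\emph{New braided endomorphisms from conformal inclusions},
Commun. Math. Phys. {\bf 192} (1998), 349--403.

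\end{thebibliography}
\end{document}
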